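\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\EDIT}{\mathrm{EDIT}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\VG}{\mathrm{VG}}

\title{Edit Distance Is as Hard as Orthogonal Vectors\\ (by counting zeros)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backurs and Indyk proved that an $O(n^{2-\delta})$-time algorithm for edit distance would solve the Orthogonal Vectors Problem on $N$ vectors of dimension $d$ in time $d^{O(1)}N^{2-\delta}$. It would therefore also beat exhaustive search for CNF satisfiability by an exponential factor.

We give a short, self-contained proof of this theorem, which works directly with binary sequences of length $O(dN)$. It uses a single gadget, and its only lower bound on edit distance is that one operation removes at most one zero.
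\end{abstract}

\section{Introduction}

The edit distance counts how many single-symbol insertions, deletions and substitutions it takes to turn one sequence into another. Dynamic programming finds it in quadratic time, and the known exact algorithms improve on this only by lower-order factors (see, e.g., \cite{MP80}). Backurs and Indyk~\cite{BI18} explained this by a reduction from the Orthogonal Vectors Problem, over an alphabet of seven symbols. By a reduction of Williams~\cite{Wil05}, it follows that a strongly subquadratic algorithm for edit distance would give an exponentially faster algorithm for CNF satisfiability.

This paper reproves their theorem with a much smaller construction. A vector $v\in\{0,1\}^d$ is simply written as $1\,0^{v_1}\,1\,0^{v_2}\cdots1\,0^{v_d}\,1$. Our two sequences consist of such words, runs of zeros, and copies of $1^d$.

\paragraph{Our techniques and related work}
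The proof in~\cite{BI18} builds vector gadgets from coordinate gadgets and equips them with a fallback alignment, so that all non-orthogonal pairs have the same distance. It then passes through an intermediate pattern matching problem. The simplest earlier proof we know is that of Bringmann and K\"unnemann~\cite{BK15}, who also obtained the binary alphabet and length $O(dN)$. They construct a general alignment gadget and apply it at three nested levels. In both proofs, the main work is to bound from below the cost of alignments that ignore the intended block structure.

We avoid this work by a change of baseline. The edit distance from $x$ to $y$ is at least the number of zeros in $x$ minus the number of zeros in $y$. We call the amount by which it exceeds this bound the \emph{excess}. The excess vanishes exactly when $y$ arises from $x$ by deleting zeros and changing zeros to ones. This has two consequences.
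\begin{itemize}
\item A run of zeros in the first sequence absorbs, at no excess, any piece of the second sequence that is no longer than the run. We can therefore skip over gadgets for free. The fallback becomes a fixed word placed between gadgets, and the gadgets need no normalization.
\item The excess is a nonnegative integer and adds up over pieces. For the lower bound it suffices to show that each gadget has \emph{nonzero} excess against every piece of the second sequence. We never have to estimate the cost of a bad alignment.
\end{itemize}

Several ingredients come from earlier work. Concatenating one gadget per vector goes back to~\cite{AVW14,Bri14}. Dummy gadgets, a fallback that costs slightly more than an orthogonal pair, and long padding at both ends are from~\cite{BI18}. Repeating a list of gadgets is from~\cite{BK15}. The symbol-counting bound is folklore. A renormalized cost under which deletions from one sequence are free was used, inside the framework of~\cite{BK15}, by Goldenberg, Kociumaka, Krauthgamer and Saha~\cite{GKKS23}. Our zeros behave like the optional wildcards of pattern matching~\cite{BGVV11}. Matching with bounded gaps was shown to be as hard as Orthogonal Vectors by Day, Kosche, Manea and Schmid~\cite{DKMS22}, and a related reduction for unbounded gaps with mismatches is due to Gawrychowski, Manea and Siemer~\cite{GMS21}. What we contribute is the use of the equality case of the counting bound, and the construction that it makes possible. The proof relies on none of the cited results.

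\paragraph{Further developments}
The theorem of~\cite{BI18} has been extended to other similarity measures~\cite{ABV15,BK15} and to weaker assumptions~\cite{AHVW16}; we do not treat these extensions. It was first presented as a lower bound under the Strong Exponential Time Hypothesis~\cite{IP01}. Preprints from October 2026 announce a refutation of that hypothesis for formulas of bounded clause width (see~\cite{Gas26} for an account). The theorem itself is an unconditional reduction and is unaffected. Its consequence for satisfiability (Corollary~\ref{cor:sat}) covers clauses of unbounded width, for which the corresponding hypothesis remains open~\cite{BDF26}.

\section{Preliminaries}

\paragraph{Edit distance}
We write $\EDIT(x,y)$ for the edit distance, with all operations of cost one. We write $s^i$ for $i$ consecutive copies of $s$, and $\bigcirc$ for concatenation. A \emph{substring} is contiguous and may be empty. Sequences are binary, except in the closing remark.

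\begin{definition}
Let $z(x)$ be the number of zeros in $x$. The \emph{excess} of $x$ against $y$ is
\[
  \EX(x,y)=\EDIT(x,y)-\bigl(z(x)-z(y)\bigr).
\]
We write $x\to y$ if $y$ can be obtained from $x$ by deleting some zeros and changing some zeros to ones.
\end{definition}

\begin{observation}\label{obs:zero}
$\EX(x,y)\ge0$, with equality if and only if $x\to y$. In particular, $\EX(0^m,y)=0$ whenever $|y|\le m$.
\end{observation}
\begin{proof}
Deleting a zero, or changing a zero to a one, lowers $z$ by one. No other operation lowers $z$. So editing $x$ into $y$ takes at least $z(x)-z(y)$ operations, and it takes exactly this many if and only if all operations are of these two kinds.
\end{proof}

\begin{observation}\label{obs:split}
If $x=x_1\cdots x_k$, then
\[
  \EDIT(x,y)=\min_{y=y_1\cdots y_k}\ \sum_{i=1}^k\EDIT(x_i,y_i),
\]
where the pieces $y_i$ may be empty. The same identity holds for $\EX$.
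\end{observation}
\begin{proof}
Editing each $x_i$ into $y_i$ edits $x$ into $y$. Conversely, put dividers between the pieces of $x$ and carry out an optimal list of operations; an insertion at a divider may go on either side of it. Each operation acts on one piece, and at the end the dividers cut $y$ into pieces $y_1,\dots,y_k$. The identity for $\EX$ follows because $z$ is additive under concatenation.
\end{proof}

\paragraph{Orthogonal Vectors Problem}
The input consists of two lists $A$ and $B$, each of $N\ge1$ vectors from $\{0,1\}^d$, where $d\ge 1$. Repetitions are allowed. The question is whether some $a\in A$ and $b\in B$ satisfy $a\cdot b=\sum_j a_jb_j=0$. Let $\bar a$ be the vector with entries $1-a_j$. Then $a\cdot b=0$ if and only if $b_j\le\bar a_j$ for all $j$.

\section{Reductions}

\subsection{Vector gadgets}

For $v\in\{0,1\}^d$ we define the \emph{vector gadget}
\[
  \VG(v)=1\,0^{v_1}\,1\,0^{v_2}\cdots1\,0^{v_d}\,1 .
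\]
It begins and ends with a one, contains exactly $d+1$ ones, and has length at most $2d+1$. We also use a \emph{fallback} $F=1^d$ and a \emph{separator} $S=0^{2d}$.

\paragraph{Intuition behind the construction}
A gadget stores its vector in the gaps between its ones. Gaps can shrink at no excess, which tests the inequalities $b_j\le\bar a_j$. The fallback is short of a single one, so every gadget can use it at a price of one unit. The total price for $N$ gadgets will drop below $N$ exactly when one of them finds an orthogonal partner.

\subsubsection{Properties of the vector gadgets}

\begin{lemma}\label{lem:gadget}
For all $a,b\in\{0,1\}^d$:
\begin{enumerate}
\item[(i)] $\VG(\bar a)\to\VG(b)$ if and only if $a\cdot b=0$;
\item[(ii)] $\EX(\VG(\bar a),F)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two gadgets have equally many ones, so no zero can be changed to a one. Deleting zeros turns $\VG(\bar a)$ into $\VG(b)$ if and only if $b_j\le\bar a_j$ for all $j$.

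(ii) Delete all the zeros and a single one. This takes $z(\VG(\bar a))+1$ operations, and $z(F)=0$.
\end{proof}

\subsection{Reducing the Orthogonal Vectors Problem to $\EDIT$}

Given $A$ and $B$, let
\[
  W=\bigcirc_{b\in B}\bigl(F\,S\,\VG(b)\,S\bigr),\qquad
  P_2=W\,W\,W,\qquad
  P_1=0^{|P_2|}\,\Bigl(\bigcirc_{a\in A}\bigl(\VG(\bar a)\,0^{7d}\bigr)\Bigr)\,0^{|P_2|}.
\]
We call the fallbacks and vector gadgets listed in $P_2$ its \emph{blocks}. The two kinds of block alternate, and each block is followed by a separator.

\begin{theorem}\label{thm:red}
The lists $A$ and $B$ contain an orthogonal pair if and only if $\EX(P_1,P_2)<N$.
\end{theorem}
\begin{proof}
The two directions are Lemmas~\ref{lem:yes} and~\ref{lem:no}.
\end{proof}

\begin{lemma}\label{lem:yes}
If $a\cdot b=0$ for some $a\in A$ and $b\in B$, then $\EX(P_1,P_2)\le N-1$.
\end{lemma}
\begin{proof}
Let $a$ be the $i$th vector of $A$. Mark the block $\VG(b)$ in the middle copy of $W$, the $i-1$ nearest fallbacks to its left, and the $N-i$ nearest fallbacks to its right. These exist because each outer copy of $W$ contains $N$ fallbacks. Pair the $N$ gadgets of $P_1$ with the $N$ marked blocks, in order (Figure~\ref{fig:yes}). By Lemma~\ref{lem:gadget} and Observation~\ref{obs:zero}, the $i$th pair has excess $0$ and each other pair has excess at most $1$.

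Pair the $N+1$ runs of zeros around the gadgets of $P_1$ with the $N+1$ remaining pieces of $P_2$. A piece between consecutive marked blocks is $S$ or has the form $S\,\VG(b')\,S$, so its length is at most $6d+1\le7d$. The first and last pieces have length at most $|P_2|$. By Observation~\ref{obs:zero}, all these pairs have excess $0$. Now add up, using Observation~\ref{obs:split}.
\end{proof}

\begin{figure}[ht]
\centering\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|c|c|c|c|c|c|c|c|c|}
\cline{2-10}
P_1 & 0^{|P_2|} & \VG(\cdot) & 0^{7d} & \VG(\cdot) & 0^{7d} & \VG(\bar a) & 0^{7d} & \VG(\cdot) & 0^{7d+|P_2|}\\
\cline{2-10}
P_2 & \text{prefix} & F & S\,\VG(b')\,S & F & S & \VG(b) & S & F & \text{suffix}\\
\cline{2-10}
\text{excess} & 0 & \le1 & 0 & \le1 & 0 & 0 & 0 & \le1 & 0\\
\cline{2-10}
\end{array}
\]
\caption{The pairing in Lemma~\ref{lem:yes}, for $N=4$ and $i=3$.}
\label{fig:yes}
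\end{figure}

\begin{lemma}\label{lem:no}
If $a\cdot b\ne0$ for all $a\in A$ and $b\in B$, then $\EX(P_1,P_2)\ge N$.
\end{lemma}
\begin{proof}
Cut $P_1$ into its $N$ gadgets and the runs of zeros around them. By Observation~\ref{obs:split}, $\EX(P_1,P_2)$ is a sum of excesses of these pieces against substrings of $P_2$. Each term is a nonnegative integer. By Observation~\ref{obs:zero}, it therefore suffices to rule out $\VG(\bar a)\to y$ for every $a\in A$ and every substring $y$ of $P_2$.

Suppose that $\VG(\bar a)\to y$. Then $y$ begins and ends with a one, contains at least $d+1$ ones, and has length at most $2d+1$. Ones in different blocks have at least $2d$ symbols between them, so $y$ lies within a single block. A fallback has only $d$ ones, so this block is $\VG(b)$ for some $b\in B$. Since $y$ contains all $d+1$ ones of that block, $y=\VG(b)$. Lemma~\ref{lem:gadget}(i) now gives $a\cdot b=0$, a contradiction.
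\end{proof}

The theorem of Backurs and Indyk follows, with two symbols in place of seven.

\begin{theorem}\label{thm:main}
Let $\delta>0$, and suppose that $\EDIT$ can be computed in time $O(n^{2-\delta})$ on binary sequences of length at most $n$. Then the Orthogonal Vectors Problem on two lists of $N$ vectors from $\{0,1\}^d$ can be solved in time $O\bigl((dN)^{2-\delta}\bigr)$.
\end{theorem}
\begin{proof}
We have $\delta\le1$, since the algorithm must read its input. The sequences $P_1$ and $P_2$ have length $O(dN)$ and can be written down in time $O(dN)$. By Theorem~\ref{thm:red}, it remains to test whether $\EDIT(P_1,P_2)<z(P_1)-z(P_2)+N$.
\end{proof}

\begin{corollary}\label{cor:sat}
Under the same assumption, there is an $\epsilon>0$ such that satisfiability of CNF formulas with $\nu$ variables and $M$ clauses can be decided in time $M^{O(1)}2^{(1-\epsilon)\nu}$.
\end{corollary}
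\begin{proof}
This is the argument of Williams~\cite{Wil05}. We may assume that $\delta<1$ and that $\nu$ is even. Split the variables into two halves. For each assignment to a half, form the vector in $\{0,1\}^M$ whose $j$th entry is $0$ exactly when that assignment satisfies a literal of clause $j$. This gives two lists of $2^{\nu/2}$ vectors, and their orthogonal pairs correspond to the satisfying assignments. Theorem~\ref{thm:main} gives the claim with $\epsilon=\delta/2$.
\end{proof}

\paragraph{Remark on equal lengths}
As in~\cite{BI18}, our two sequences have different lengths. If the assumed algorithm accepts only sequences of exactly the same length, two more symbols suffice. Let $D=|P_1|-|P_2|>0$, and set $Q_1=P_1\,2^D$ and $Q_2=P_2\,2^D\,3^D$. Then $|Q_1|=|Q_2|=O(dN)$, and we claim that
\[
  \EDIT(Q_1,Q_2)=\EDIT(P_1,P_2)+D .
\]
The upper bound is immediate. For the lower bound, the identity for $\EDIT$ in Observation~\ref{obs:split} holds over any alphabet. By symmetry, it gives a split $Q_1=xx'$ with
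\[
  \EDIT(Q_1,Q_2)=\EDIT(x,P_2\,2^D)+\EDIT(x',3^D).
\]
Let $x'$ contain $t\ge0$ symbols of $P_1$. The second term equals $\max(|x'|,D)=D+t$. Erasing all $2$s from two sequences cannot increase their distance, since each operation turns into at most one operation. It leaves $P_1$ without its last $t$ symbols on one side and $P_2$ on the other, so the first term is at least $\EDIT(P_1,P_2)-t$. This proves the claim.

\begin{thebibliography}{AHVW16}\small

\bibitem[ABV15]{ABV15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
In \emph{FOCS}, 2015.

\bibitem[AHVW16]{AHVW16}
A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams.
Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made.
In \emph{STOC}, 2016.

\bibitem[AVW14]{AVW14}
A.~Abboud, V.~Vassilevska Williams, and O.~Weimann.
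Consequences of faster alignment of sequences.
In \emph{ICALP}, 2014.

\bibitem[BDF+26]{BDF26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem[BGVV11]{BGVV11}
P.~Bille, I.~L. G{\o}rtz, H.~W. Vildh{\o}j, and S.~Vind.
String indexing for patterns with wildcards.
arXiv:1110.5236, 2011.

\bibitem[BI18]{BI18}
A.~Backurs and P.~Indyk.
Edit distance cannot be computed in strongly subquadratic time (unless SETH is false).
\emph{SIAM J. Comput.}, 47(3):1087--1097, 2018. arXiv:1412.0348.

\bibitem[BK15]{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
In \emph{FOCS}, 2015. arXiv:1502.01063.

\bibitem[Bri14]{Bri14}
K.~Bringmann.
Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails.
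In \emph{FOCS}, 2014.

\bibitem[DKMS22]{DKMS22}
J.~D. Day, M.~Kosche, F.~Manea, and M.~L. Schmid.
Subsequences with gap constraints: complexity bounds for matching and analysis problems.
arXiv:2206.13896, 2022.

\bibitem[Gas26]{Gas26}
S.~Gaspers.
A refutation of \#ETH via Ring CSPs, and its algorithmic consequences.
arXiv:2612.34699, 2026.

\bibitem[GKKS23]{GKKS23}
E.~Goldenberg, T.~Kociumaka, R.~Krauthgamer, and B.~Saha.
An algorithmic bridge between Hamming and Levenshtein distances.
In \emph{ITCS}, 2023. arXiv:2211.12496.

\bibitem[GMS21]{GMS21}
P.~Gawrychowski, F.~Manea, and S.~Siemer.
Matching patterns with variables under Hamming distance.
arXiv:2106.06249, 2021.

\bibitem[IP01]{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem[MP80]{MP80}
W.~J. Masek and M.~S. Paterson.
A faster algorithm computing string edit distances.
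\emph{J. Comput. Syst. Sci.}, 20(1):18--31, 1980.

\bibitem[Wil05]{Wil05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoret. Comput. Sci.}, 348(2--3):357--365, 2005.

\end{thebibliography}

\end{document}
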